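# Lines of polynomials with Galois group $A_n$, by Eisenstein's criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arala proved that for every odd $n\ge3$ there is a line $P-tQ$ of monic integer polynomials of degree $n$, all with Galois group $A_n$ over $\mathbb Q$. We give a short proof by applying Eisenstein's criterion to an explicit quadrinomial at three primes. It uses neither Chebotarev's theorem, Hilbert's irreducibility theorem, monodromy, nor a previously known realization of $A_n$. We also obtain such lines in every even degree.

## 1. Introduction

An *alternating line of degree $N$* is a family $P-tQ$, $t\in\mathbb Z$, every member of which has Galois group $A_N$ over $\mathbb Q$. Here $P\in\mathbb Z[X]$ is monic of degree $N$, and $Q\in\mathbb Z[X]$ is nonzero of degree less than $N$.

### Previous results

Arala [1] asked in which degrees alternating lines exist. His main theorem [1, Theorem 1.1] is that they exist for every odd $N\ge3$. For even $N$ he obtained them when $N-1$ is a square or $N=4$, and in general after replacing $\mathbb Q$ by an extension of degree at most 2 [1, Theorems 1.2–1.4].

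I know of two proofs of the main theorem.

* **Arala's proof** starts from a polynomial already known to have group $A_N$, quoted from [5]. Following Mestre [4], it solves $PQ'-P'Q=R^2$, using a skew-symmetric linear system and Galois descent. It then selects a subline using Chebotarev's density theorem, Bertrand's postulate, and theorems of Dedekind and Jordan.
* **Mestre's pencils** have group $A_N$ over $\mathbb Q(T)$ by a monodromy argument [4], [7, §9.3]. One can then apply Hilbert's irreducibility theorem in Schinzel's form [6], which provides an arithmetic progression of good specializations.

### What is new

**Theorem.** *An alternating line of degree $N$ exists for every $N\ge3$.*

Sections 2 and 3 give the new proof for odd $N$, which is Arala's main theorem. The polynomials and the congruence conditions are explicit. Beyond basic Galois theory and the Chinese remainder theorem, the proof uses only Hensel's lemma and Eisenstein's criterion, over unramified extensions of $\mathbb Q_\ell$. The required group theory is proved here.

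Section 4 treats even $N$ and is not needed for the odd case. It contains [1, Theorems 1.2 and 1.3] and removes the quadratic extension from the latter. To my knowledge this complete answer to Arala's existence question is new. The classification of quartic lines in [1] is not reproved.

### Credit for ideas

Controlling a discriminant by making a derivative nearly a square goes back to Hilbert [2]. The version with $P'Q-PQ'$ is Mestre's, and Lemma 1 is a variant of [1, Lemma 3.4].

Our pencil is the case $j=2$ of
$$X^k\bigl(X^j-(k+j)^2\delta\bigr)-t\bigl(X^j-(k-j)^2\delta\bigr).$$
Up to scaling, $k=1$ is an example of Mestre, and $j=1$ is Arala's pencil of even degree. I claim no priority for the pencil itself.

The use of three primes imitates the textbook construction of $S_n$-polynomials [8]. Lemma 3 adapts the classical proof of Jordan's theorem on 3-cycles.

## 2. Three lemmas

We write $\ell\,\|\,a$ if the prime $\ell$ divides $a$ exactly once. A permutation group has *type $m$* if it permutes some $m$ points transitively and fixes all the others. A group of type 3 contains a 3-cycle.

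**Lemma 1.** *Let $F,Q$ be monic polynomials of degrees $N>j\ge1$ over a field of characteristic $0$, with $F$ irreducible. Suppose that $k=N-j$ is odd and that*
$$F'Q-FQ'=kR^2$$
*for a polynomial $R$ over the same field. If $\operatorname{disc}Q$ is $(-1)^{(k-1)/2}k$ times a nonzero square, then $\operatorname{disc}F$ is a square.*

*Proof.* Let $\alpha$ and $\beta$ run over the roots of $F$ and $Q$, respectively. Since $Nj$ is even, $\prod Q(\alpha)=\prod F(\beta)$. Call this element $\rho$. It is nonzero because $F$ is irreducible and $j<N$.

Evaluate the identity at each $\alpha$ and multiply, and do the same for the $\beta$:
$$(-1)^{\binom N2}\rho\operatorname{disc}F=k^N\Bigl(\prod R(\alpha)\Bigr)^2,\qquad (-1)^{\binom j2+j}\rho\operatorname{disc}Q=k^j\Bigl(\prod R(\beta)\Bigr)^2.$$
All the products lie in the ground field. Now $N+j$ is odd, and
$$\tbinom N2+\tbinom j2+j=\tbinom k2+2\tbinom j2+j(k+1)\equiv\tfrac{k-1}2\pmod 2.$$
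Multiplying the two equations shows that $\operatorname{disc}F\cdot\operatorname{disc}Q$ is $(-1)^{(k-1)/2}k$ times a square. ∎

**Lemma 2.** *Let $F\in\mathbb Z_\ell[X]$ be monic, and let $x\in\mathbb Z$ satisfy $\ell\,\|\,F(x)$. Suppose that $x$ is a root of $F\bmod\ell$ of multiplicity $m$, and that all other roots in $\overline{\mathbb F}_\ell$ are simple. Then the Galois group of $F$ over $\mathbb Q_\ell$ has a subgroup of type $m$.*

*Proof.* Take a finite unramified extension $K/\mathbb Q_\ell$ over whose residue field $F\bmod\ell$ splits. By Hensel's lemma, the simple roots other than $x$ lift to $K$. Thus
$$F=E\prod_i(X-a_i),$$
with $a_i\in\mathcal O_K$, $a_i\not\equiv x$ and $E\equiv(X-x)^m\pmod\ell$. Then $E(x)$ is a unit times $\ell$, so $E(X+x)$ is Eisenstein over $K$. Hence the Galois group of $F$ over $K$ has type $m$. ∎

For $F\in\mathbb Z[X]$, this is also a subgroup of the Galois group over $\mathbb Q$.

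**Lemma 3.** *A transitive group $G\le S_N$ that contains a 3-cycle and a subgroup $H$ of type $N-1$ or $N-2$ contains $A_N$.*

*Proof.* Choose a maximal set $B$ with $|B|\ge3$ and $\operatorname{Alt}(B)\le G$. We claim that no 3-cycle $\sigma\in G$ moves points both inside and outside $B$.

If $\sigma$ moves just one point $z\notin B$, then $\langle\sigma,\operatorname{Alt}(B)\rangle$ is transitive on $B\cup\{z\}$. By the orbit–stabilizer formula it equals $\operatorname{Alt}(B\cup\{z\})$, contradicting maximality. If $\sigma=(x\,z\,w)$ with $x\in B$ and $z,w\notin B$, then conjugating $(x\,y\,y')\in\operatorname{Alt}(B)$ by $\sigma$ gives $(z\,y\,y')\in G$, which was just excluded. This proves the claim.

Since $\operatorname{Alt}(gB)\le G$ for $g\in G$, it follows that every translate $gB$ is equal to $B$ or disjoint from it.

Let $O$ be the given orbit of $H$, which omits one or two points. Replacing $B$ by a translate, we may assume that $B$ contains an omitted point. As $H$ fixes that point, it preserves $B$. Since $|B|\ge3$, the set $B$ meets $O$, and therefore contains $O$. So $|B|\ge N-1$, and no translate is disjoint from $B$. By transitivity, $B$ is the whole set. ∎

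## 3. Odd degree

Let $n\ge3$ be odd, and put
$$k=n-2=2h+1,\qquad \delta=(-1)^hk,\qquad d=(n-4)^2\delta,\qquad e=n(n-4)\delta.$$
Let $P=X^k(X^2-n^2\delta)$ and $Q=X^2-d$, and consider
$$\boxed{F_t=P-tQ=X^n-n^2\delta X^{n-2}-tX^2+td.}$$
Using $nd+(n-4)n^2\delta=2ke$ and $n^2\delta d=e^2$, we find
$$\begin{aligned}F_t'Q-F_tQ'&=X^{k-1}\Bigl(kX^4-\bigl(nd+(n-4)n^2\delta\bigr)X^2+kn^2\delta d\Bigr)\\&=kR^2,\qquad\text{where }R=X^h(X^2-e).\end{aligned}\tag{1}$$

Choose primes
$$p\mid n,\qquad r\mid e-4,\qquad q\nmid 2er.$$
The prime $r$ exists because $e=-3$ for $n=3$, and $|e|\ge15$ otherwise. Since $e=\pm n(n-2)(n-4)$ is odd, we have $r\nmid2e$. In particular $p,q,r$ are distinct. From $4\equiv e\pmod r$ we get
$$P(2)\equiv-2^nn\delta\not\equiv0,\qquad Q(2)\equiv4(n-4)\delta\not\equiv0\pmod r.\tag{2}$$

**Proposition.** *The Galois group $G$ of $F_t$ over $\mathbb Q$ is $A_n$ for every integer $t$ such that*
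$$p\,\|\,t,\qquad q\,\|\,t,\qquad r\,\|\,F_t(2).\tag{3}$$

*Proof.* **The prime $p$.** We have $F_t\equiv X^n\pmod p$. The odd number $n$ is coprime to $n-2$ and $n-4$, so $p\,\|\,td=F_t(0)$. Thus $F_t$ is Eisenstein, and $G$ is transitive.

**The prime $q$.** We have $F_t\equiv X^{n-2}(X^2-n^2\delta)\pmod q$. The quadratic factor has distinct nonzero roots modulo $q$, and $q\,\|\,F_t(0)$. By Lemma 2, $G$ has a subgroup of type $n-2$.

**The prime $r$.** Work modulo $r$, where (1) reads
$$F_t'Q-F_tQ'=kX^{2h}(X-2)^2(X+2)^2.\tag{4}$$
So the only possible multiple roots of $F_t$ are $0$ and $\pm2$. Since $tQ(2)=P(2)\ne0$, we have
$$F_t(0)=td\ne0,\qquad F_t(-2)=-P(2)-tQ(2)=-2P(2)\ne0.$$
Let $m\ge1$ be the multiplicity of the root $2$. The left side of (4) vanishes there to order at least $m-1$. The order is exactly $m-1$ if $m\le2$, because $r$ is odd and $Q(2)\ne0$. The right side vanishes to order exactly 2, so $m=3$. By Lemma 2, $G$ contains a 3-cycle.

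Lemma 3 now gives $G\supseteq A_n$. Finally, $\operatorname{disc}Q=4(n-4)^2\delta$, so $\operatorname{disc}F_t$ is a square by (1) and Lemma 1. Hence $G=A_n$. ∎

By (2) and the Chinese remainder theorem, some integer $t_0$ satisfies (3). So does every $t\equiv t_0\pmod{(pqr)^2}$. Therefore
$$F_{t_0}-s\,(pqr)^2Q\qquad(s\in\mathbb Z)$$
is an alternating line. **This completes the proof of Arala's main theorem.**

*Example.* For $n=5$, take $(p,q,r)=(5,7,19)$ and $t_0=-420$, so that $F_{t_0}(2)=19\cdot188$. Then $X^5+75X^3-t(X^2+3)$ has group $A_5$ for every $t\equiv-420\pmod{665^2}$.

## 4. Even degree

### Degree at least 6

Keep the notation of Section 3, with $n\ge5$, so that $h\ge1$. We construct a line of degree $n+1$ by perturbing $XF_t$.

**The pencil.** Put $S=3X^2+d$. Direct differentiation gives
$$\left(\frac{X^h(3X^2+e)}{Q}\right)'=\frac{hRS}{XQ^2},\qquad \left(\frac{d-9X^2}{XQ}\right)'=\frac{S^2}{X^2Q^2}.\tag{5}$$
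In the first formula, the quotient rule produces the numerator
$$X^{h-1}\Bigl(3hX^4+\bigl((h-2)e-3(h+2)d\bigr)X^2-hed\Bigr).$$
Its middle coefficient equals $h(d-3e)$, as required, because $(2h-1)e=(2h+3)d$.

Put $c=(pqr)^3$ and
$$\widetilde F_t=XF_t+2kc\,X^{h+1}(3X^2+e)+kc^2h^2(d-9X^2).$$
This integer polynomial is monic of degree $n+1=2h+4$, and $\widetilde F_t=\widetilde F_0-tXQ$. By (1) and (5),
$$\left(\frac{\widetilde F_t}{XQ}\right)'=k\left(\frac{XR+chS}{XQ}\right)^2.$$
The degrees of $\widetilde F_t$ and $XQ$ differ by $k$, and $\operatorname{disc}(XQ)=4d^3$ is $\delta$ times a nonzero square. By Lemma 1, $\widetilde F_t$ has square discriminant whenever it is irreducible.

**The local groups.** Let $t$ satisfy (3), and let $\ell\in\{p,r\}$. Since $\widetilde F_t\equiv XF_t\pmod{\ell^3}$, we have
$$v_\ell\bigl(\widetilde F_t(0)\bigr)\ge3,\qquad v_\ell\bigl(\widetilde F_t'(0)\bigr)=v_\ell(td)\le1.$$
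Hensel's lemma [3, Chapter II, §2] says that if $f\in\mathbb Z_\ell[X]$ and $v_\ell(f(0))>2v_\ell(f'(0))$, then $f$ has a root in $\mathbb Z_\ell$ of valuation at least $v_\ell(f(0))-v_\ell(f'(0))$. Hence
$$\widetilde F_t=(X-\xi_\ell)U_\ell,\qquad \xi_\ell\in\ell^2\mathbb Z_\ell,$$
with $U_\ell\in\mathbb Z_\ell[X]$ monic. Reducing modulo $\ell^2$ gives $U_\ell\equiv F_t\pmod{\ell^2}$.

The hypotheses of Lemma 2 depend only on the polynomial modulo $\ell^2$, so the arguments of Section 3 apply to $U_\ell$. Thus $U_p$ is Eisenstein of degree $n$, and the Galois group of $U_r$ over $\mathbb Q_r$ contains a 3-cycle.

If $\widetilde F_t$ is irreducible over $\mathbb Q$, its Galois group is therefore transitive and contains both a subgroup of type $n$ and a 3-cycle. By Lemma 3 and the square discriminant, the group is $A_{n+1}$.

**Irreducibility.** Suppose that $\widetilde F_t$ is reducible over $\mathbb Q$. Since $U_p$ is irreducible over $\mathbb Q_p$, the root $\xi=\xi_p$ must be rational. It is then an integer dividing $\widetilde F_t(0)=kc^2h^2d$, which is nonzero and independent of $t$. Also $Q(\xi)\equiv-d\not\equiv0\pmod p$. So
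$$t=\frac{\widetilde F_0(\xi)}{\xi Q(\xi)}$$
lies in a fixed finite set.

Split the progression $t_0+(pqr)^2\mathbb Z$ into more residue classes than this set has elements. One class avoids the set, and it gives an alternating line of degree $n+1$.

### Degree 4

We use one of the pencils in [1, Theorem 1.4] and verify it directly:
$$f_t=X^4+6X^2-8X+9-t(X^3-3X+1),\qquad t\equiv10\pmod{20}.$$
Its classical invariants are $I=9(t^2-4t+16)$ and $J=27(t^3-24t^2+48t+64)$, so
$$\operatorname{disc}f_t=\frac{4I^3-J^2}{27}=81(t^3-48t+64)^2.$$
The polynomial
$$f_t(X+1)=X^4+4X^3+12X^2+8X+8-t(X^3+3X^2-1)$$
is Eisenstein at 2. Modulo 5 we have $f_t\equiv(X-3)(X^3+3X^2+2)$, and the cubic has no root in $\mathbb F_5$. By Hensel's lemma, $f_t$ has an irreducible cubic factor over $\mathbb Q_5$.

The Galois group is thus a subgroup of $A_4$ of order divisible by both 4 and 3, so it is $A_4$. This completes the proof of the Theorem. ∎

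**Remark.** For $N\ne4$, our lines are *strong* in the sense of [1]: the generic member has group $A_N$ over both $\mathbb Q(T)$ and $\overline{\mathbb Q}(T)$. Indeed, the two polynomials spanning the pencil are coprime, so the generic member is irreducible over $\overline{\mathbb Q}(T)$. Its group over $\mathbb Q(T)$ lies in $A_N$ by Lemma 1, and contains $A_N$ by specialization. Its group over $\overline{\mathbb Q}(T)$ is a transitive normal subgroup of the simple group $A_N$, hence is $A_N$.

## References

1. N. Arala, *Lines of polynomials with alternating Galois group*, arXiv:2205.01502 (2022).
2. D. Hilbert, *Über die Irreducibilität ganzer rationaler Functionen mit ganzzahligen Coefficienten*, J. Reine Angew. Math. **110** (1892), 104–129.
3. S. Lang, *Algebraic Number Theory*, 2nd ed., Springer.
4. J.-F. Mestre, *Extensions régulières de $\mathbb Q(T)$ de groupe de Galois $\widetilde A_n$*, J. Algebra **131** (1990), 483–495.
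5. E. Nart and N. Vila, *Equations with absolute Galois group isomorphic to $A_n$*, J. Number Theory **16** (1983), 6–13.
6. A. Schinzel, *On Hilbert's irreducibility theorem*, Ann. Polon. Math. **16** (1965), 333–340.
7. J.-P. Serre, *Topics in Galois Theory*, 2nd ed., A K Peters.
8. B. L. van der Waerden, *Algebra*, Vol. I, Springer.
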